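# Stability of spiking networks beyond absolutely summable synaptic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Brémaud and Massoulié, general stability criteria for large networks of nonlinear Hawkes processes have been based on sums of the absolute values, or of the positive parts, of the synaptic weights. They exclude the standard model of a random neural network, in which $N$ neurons interact through weights $\pm J/\sqrt N$. We prove a criterion based on the $\ell^2$ operator norm of the *signed* weight matrix. It applies to nonlinear Hawkes processes, to age-dependent Hawkes processes, and to Hawkes processes with variable length memory. It gives a Poincaré inequality and exponential relaxation with constants independent of the number of neurons. Random networks therefore mix in time $O(\log N)$ for all $J$ below a threshold independent of $N$. On $\mathbb Z^d$ we obtain existence and uniqueness of the stationary, translation-invariant process for weights that are not summable and may decay as slowly as $|x|^{-d/2-\varepsilon}$. For nonlinear Hawkes processes the threshold constant in the criterion is optimal.

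## 1. Introduction and results

### 1.1 The models

Let $I$ be a set of neurons. Let $Z=(Z^i)_{i\in I}$ be point processes on $\mathbb R$ with no simultaneous points. Write $\ell_i(t)$ for the last spike of $i$ strictly before $t$, with $\ell_i(t)=-\infty$ if there is none. We consider three forms of the stochastic intensity of $Z^i$:

$$\lambda_i(t)=\psi_i\Big(\sum_j\int_{(-\infty,t)}h_{ij}(t-s)\,Z^j(ds)\Big),\tag{M1}$$

$$\lambda_i(t)=\psi_i\Big(t-\ell_i(t),\ \sum_j\int_{(-\infty,t)}h_{ij}(t-s)\,Z^j(ds)\Big),\tag{M2}$$

$$\lambda_i(t)=\psi_i\Big(t-\ell_i(t),\ \sum_j\int_{(\ell_i(t),t)}h_{ij}(t-s)\,Z^j(ds)\Big).\tag{M3}$$

Model (M1) is the nonlinear Hawkes process [BM], and (M2) is the age-dependent Hawkes process [C]. In (M3) the potential is reset at each spike. It contains the leaky variable length memory model of Hodara and Löcherbach [HL], a continuous-time version of [GL].

In (M2) and (M3) we take $h_{ii}=0$. Throughout, with derivatives taken in the potential variable, we assume

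$$0<\delta\le\psi_i\le\Lambda,\qquad|\psi_i'|\le\gamma,\qquad|\psi_i''|\le\gamma_2,$$

and we put $\rho=\Lambda/\delta$. No monotonicity is assumed.

Let $H(\tau)=(h_{ij}(\tau))_{i,j}$, and let $\|\cdot\|$ be the operator norm on $\ell^2(I)$. We assume $\|H(\tau)\|\le\bar h(\tau)$ for a bounded integrable function $\bar h$.

### 1.2 What was known

Brémaud and Massoulié [BM] proved stability of (M1) when the matrix $(\gamma\int|h_{ij}|)$ has spectral radius less than one. They also treated finite networks with bounded rates without this condition, but with no estimate uniform in the size of the network.

For infinite networks, the graphical constructions and Kalikow decompositions of [GL, HL, PLR, GM] require absolutely summable interactions. Papageorgiou [P] proves non-explosion beyond uniform summability, but his uniqueness criterion again uses absolute sums.

For monotone rates, $|h_{ij}|$ can be replaced by the positive part $h_{ij}^+$ in some stability results [CGMT, SRR]. Signs are also exploited in a special two-population model [RL]. For unbounded rectified rates, no exact algorithmic criterion exists [BK]. A Poincaré inequality for a single nonlinear Hawkes process on a bounded time interval is proved in [FPT].

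Theoretical neuroscience, however, is largely concerned with weights of both signs and of size $N^{-1/2}$ [SCS, VS]. For such weights, both $\sum_j|h_{ij}|$ and $\sum_jh_{ij}^+$ have order $\sqrt N$. There are limit theorems on bounded time intervals for some Hawkes models with this scaling [ELL, PRS]. To my knowledge, no mixing or covariance estimate uniform in $N$ was known for a quenched matrix of independent weights.

The analogous barrier for Ising models, Dobrushin's condition, was overcome by spectral conditions in [BB, EKZ]. Those proofs use an explicit Gibbs measure. Spiking networks have no such measure and are not reversible.

### 1.3 Results

Let $\widehat H(\xi)=\int_0^\infty e^{-\mathrm i\xi\tau}H(\tau)\,d\tau$. Define

$$\sigma^2=\max\Big(\sup_i\sum_j\int h_{ij}^2,\ \sup_j\sum_i\int h_{ij}^2\Big)\le\int\|H(\tau)\|^2d\tau,\qquad K=e^{\gamma^2\sigma^2/(2\delta)}.$$

In (M1), put

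$$\alpha=\gamma\sup_\xi\|\widehat H(\xi)\|+\tfrac12\gamma_2\sigma^2,\qquad\theta=K\alpha.$$

In (M2) and (M3), put

$$\alpha=\gamma\int\|H(\tau)\|\,d\tau+\tfrac12\gamma_2\sigma^2,\qquad\theta=21\rho^{7/2}\big(K\alpha+4\rho\sqrt{K^2-1}\big).$$

**Our condition is $\theta<1$.** If $H(\tau)=g(\tau)W$, it holds in all three models, for arbitrary $\delta$ and $\Lambda$, as soon as $\|W\|$ is below a positive constant that does not depend on $I$.

A constant is *dimension-free* if it depends only on $\delta,\Lambda,\gamma,\gamma_2,\bar h$ and on an upper bound $\theta_0<1$ for $\theta$. A function of $Z$ is *local* if it depends on finitely many neurons during a bounded time interval. We write
$$D_{(t,i)}F(Z)=F(Z+(t,i))-F(Z)$$
for the effect of adding one spike. A random past on $(-\infty,0]$ is *admissible* if it has intensities at most $\Lambda$. The empty past and the past of a stationary solution are examples.

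**Theorem 1 (finite networks).** *Let $|I|=N$ and $\theta<1$. There is a unique stationary solution, and the following statements hold with dimension-free constants $C,\kappa>0$.*

*(a) For the stationary solution and every bounded local $F$,*
$$\operatorname{Var}F\le C\,E\sum_i\int(D_{(t,i)}F)^2\,dt.$$

*(b) The covariance matrix of the stationary counts $Z^i((0,t])$ has operator norm at most $Ct$. In particular, the mean square of its entries is at most $C^2t^2/N$.*

*(c) Suppose that $\bar h$ decays exponentially. Let $Z,Z'$ follow the dynamics after time $0$, starting from admissible pasts. In (M3) the pasts may be arbitrary. Let $F$ be a bounded local function of the spikes after time $t$, with $\sum_i(D_{(s,i)}F)^2\le f^2$ for all $s$ and all configurations. Then*
$$|EF(Z)-EF(Z')|\le Cf\sqrt N\,e^{-\kappa t}.$$
*In particular, the laws of $Z$ and $Z'$ on the whole of $(t,\infty)\times I$ are within total variation distance $CNe^{-\kappa t}$.*

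Population averages have $f=O(N^{-1/2})$, so they relax in a time independent of $N$.

**Corollary 2 (random networks).** *Let $h_{ij}=J\xi_{ij}\,g/\sqrt N$ for $i\ne j$, and $h_{ii}=0$. Here the $\xi_{ij}$ are independent uniform signs, and $g$ is bounded and decays exponentially. In each of the three models there is $J_0>0$ such that, for $0\le J<J_0$ and with probability tending to one, Theorem 1 applies with constants independent of $N$. In (M1) it suffices that*
$$\Big(2\gamma J\|\hat g\|_\infty+\tfrac12\gamma_2J^2\|g\|_2^2\Big)\exp\Big(\frac{\gamma^2J^2\|g\|_2^2}{2\delta}\Big)<1.$$

This follows from Theorem 1, since $\|(\xi_{ij})\|/\sqrt N\to2$ in probability [YBK] and $\sigma^2\le J^2\|g\|_2^2$. The Brémaud–Massoulié condition would require $J=O(N^{-1/2})$.

Now let $I=\mathbb Z^d$, $\psi_i=\psi$ and $h_{ij}=W(i-j)g$, with $g$ bounded and integrable. Suppose that the real numbers $W(x)$ are the Fourier coefficients of a *continuous* function $\widehat W$ on the torus, so that $\|W\|=\sup|\widehat W|$. The sums in (M1)–(M3) need not converge absolutely. We show in Section 5 that their Fejér means converge in $L^2$ for every translation-invariant process with bounded intensities. The sums are understood in this sense.

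**Theorem 3 (infinite networks).** *If $\theta<1$, there is exactly one solution whose law is invariant under shifts of $\mathbb R\times\mathbb Z^d$. It satisfies the inequality of Theorem 1(a).*

For example, take $W(x)=\pm\varepsilon|x|^{-s}$ for $x\neq0$, with independent uniform signs and $s>d/2$. By the Salem–Zygmund inequality [K, Ch. 6], the $k$-th dyadic block of the Fourier series almost surely has supremum norm $O(\sqrt k\,2^{k(d/2-s)})$. So $\widehat W$ is continuous, and Theorem 3 applies for small $\varepsilon$. Yet $\sum|W(x)|=\infty$ when $s\le d$. For $s\le d/2$, even independent Poisson inputs give a potential whose partial sums have unbounded variance.

**Proposition 4 (optimality).** *There is a sequence of networks (M1), with fixed $\psi$ and fixed exponentially decaying $\bar h$, along which $\theta\to1$ and Theorem 1(c) fails for every choice of $C,\kappa>0$.*

### 1.4 Method and scope

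With weights of size $N^{-1/2}$, one extra spike creates about $\sqrt N$ disagreements in the usual thinning coupling. It changes the *law* of the subsequent spikes, however, only by a likelihood ratio that is bounded in $L^2$. We use this to derive an exact linear equation for the response to one spike, in which the weights keep their signs (Section 2). The argument combines the martingale proof of the Poisson Poincaré inequality (see [W]) with the small-gain principle of control theory [Z].

Resets are not small perturbations, however weak the synapses. Section 3 treats them by an interpolation that has bounded density with respect to the true dynamics.

The results concern coupling below a threshold, and the threshold for (M2) and (M3) is not optimized. Weight matrices with a large mean component, such as those produced by Dale's law at this scaling, are not covered. We do not give a perfect simulation algorithm.

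## 2. The response to one spike

In Sections 2 and 3, $I$ is finite and time runs over $(0,T]$. Points of $(0,T]\times I$ are written $u=(t,i)$ and $v=(s,k)$, and $du$ is Lebesgue measure times counting measure. A configuration $\omega$ is a finite set of points with distinct times. Its restrictions to times $\le t$ and $<t$ are $\omega_t$ and $\omega_{t-}$.

An *intensity function* is a measurable map $\lambda(u,\omega)=\lambda_i(t,\omega)\in[\delta,\Lambda]$ that depends on $\omega$ only through $\omega_{t-}$. We construct the associated process from independent unit Poisson processes $\Pi^i$ on $(0,\infty)\times[0,\Lambda]$. A point $(s,z)\in\Pi^i$ gives a spike of $i$ if $z\le\lambda_i(s,Z)$. We write $P_{t,\omega}$ for the process started at time $t$ from the history $\omega$, and $P=P_{0,\emptyset}$.

We use the standard facts that an intensity determines the law, and that replacing $\lambda$ by another bounded intensity $\tilde\lambda$ after time $t$ has density [J]

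$$L=\prod_{v\in Z,\ s>t}\frac{\tilde\lambda(v)}{\lambda(v)}\ \exp\Big(-\int_{s>t}(\tilde\lambda-\lambda)\,dv\Big).$$

The square $L^2$ equals $\exp\int(\tilde\lambda-\lambda)^2/\lambda$ times the density associated with $\tilde\lambda^2/\lambda$. Hence

$$\int(\tilde\lambda-\lambda)^2dv\le b\quad\Longrightarrow\quad E_{t,\omega}L^2\le e^{b/\delta}.\tag{1}$$

Fix a bounded measurable $F$. Define the value $V$ and the *response* $G$ by

$$V(t,\omega)=E_{t,\omega}F,\qquad G(u,\omega)=V(t,\omega_{t-}+u)-V(t,\omega_{t-}).$$

**Lemma 5.** *For every $t$ and $\omega$,*
$$F(\omega)=V(t,\omega_t)+\sum_{v\in\omega,\ s>t}G(v,\omega)-\int_{s>t}G(v,\omega)\lambda(v,\omega)\,dv.$$

*Proof.* Fix a history $\eta$ and condition on the next spike. This shows that $s\mapsto V(s,\eta)$ is absolutely continuous, with derivative $-\sum_k\lambda_k(s,\eta)G((s,k),\eta)$. At a point $v\in\omega$, the function $s\mapsto V(s,\omega_s)$ jumps by $G(v,\omega)$. Finally, $V(T,\omega)=F(\omega)$. ∎

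The lemma has two consequences. By the martingale isometry,

$$\operatorname{Var}F=E\int\lambda\,G^2\,du.\tag{2}$$

Next, suppose that under some measure $\tilde P$, and in any filtration, $Z$ has history $\omega$ at time $t$ and a bounded intensity $\mu$ afterwards. Then

$$\tilde EF(Z)=V(t,\omega)+\tilde E\int_{s>t}\big(\mu(v)-\lambda(v,Z)\big)G(v,Z)\,dv.\tag{3}$$

Define the *influence kernel* $A$ and the associated field $Y$ by

$$A_\omega(v,u)=\lambda(v,\omega+u)-\lambda(v,\omega),\qquad Y(u,\omega)=\int A_\omega(v,u)G(v,\omega)\,dv.$$

The kernel vanishes unless $s>t$. For $\kappa\ge0$, call a kernel *$(\alpha,b,\kappa)$-bounded* if the following hold for every $\omega$:

- the integral operator with kernel $e^{\kappa(s-t)}A_\omega(v,u)$ has norm at most $\alpha$ on $L^2(du)$;
- $\int A_\omega(v,u)^2\,dv\le b$ for every $u$.

For a field $X(u,\omega)$, let $|X(t)|$ be the Euclidean norm of the vector $(X((t,i)))_i$, and put
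$$\|X\|_\kappa^2=E\int_0^Te^{-2\kappa t}|X(t,Z)|^2\,dt.$$
The first condition gives $\|Y\|_\kappa\le\alpha\|G\|_\kappa$.

**Proposition 6.** *Suppose that $A$ is $(\alpha,b,\kappa)$-bounded, and let $K=e^{b/(2\delta)}$. If $K\alpha<1$, then*
$$\|G\|_\kappa\le\frac K{1-K\alpha}\,\|DF\|_\kappa.$$

*Proof.* Fix $u=(t,i)$ and a history $\omega$ before $t$. Let $L$ be the density associated with $\tilde\lambda(v,Z)=\lambda(v,Z+u)$. Under $L\cdot P_{t,\omega}$, the configuration $Z+u$ has law $P_{t,\omega+u}$. Therefore
$$V(t,\omega+u)=E_{t,\omega}[L\,D_uF]+E_{t,\omega}[LF].$$
By (3), the last term equals $V(t,\omega)+E_{t,\omega}[L\,Y(u)]$. We obtain the response equation

$$G(u,\omega)=E_{t,\omega}\big[L\,(D_uF+Y(u))\big].$$

By Cauchy–Schwarz and (1),

$$G(u,\omega)^2\le K^2\,E_{t,\omega}\big(D_uF+Y(u)\big)^2.\tag{4}$$

The measure on the right no longer depends on $i$. Set $\omega=Z_{t-}$, multiply by $e^{-2\kappa t}$ and integrate. This gives
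$$\|G\|_\kappa\le K\|DF+Y\|_\kappa\le K\|DF\|_\kappa+K\alpha\|G\|_\kappa.$$
Since $G$ is bounded, its norm is finite, and the claim follows. ∎

On a fixed time interval, the same argument gives a pointwise bound with no smallness assumption.

**Lemma 7.** *Suppose that all the matrices $\big(A_\omega((s,k),(t,i))\big)_{k,i}$ have norm at most $a_0$, and that $|DF(t,\omega)|\le f$ for all $t,\omega$. Then $|G(t,\omega)|\le C(a_0,\delta,T)f$ for all $t,\omega$.*

*Proof.* Inequality (4) holds with $K=e^{a_0^2T/(2\delta)}$. Let $m(t)=\sup_{s\ge t,\,\omega}|G(s,\omega)|$. Summing (4) over $i$ gives $m(t)\le K\big(f+a_0\int_t^Tm\big)$. Apply Gronwall's lemma. ∎

## 3. Resets and age dependence

Call $\lambda$ *of renewal type* if there are measurable functions $\lambda_i^p(s,\omega)\in[\delta,\Lambda]$, for $0\le p<s$, with two properties:

- $\lambda_i^p(s,\omega)$ depends only on the spikes before $s$ of the neurons other than $i$;
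- $\lambda_i(s,\omega)=\lambda_i^p(s,\omega)$ when $p$ is the last spike time of $i$ in $(0,s)$, taken to be $0$ if there is none.

For such $\lambda$, let $A^\circ((s,k),(t,i))=1_{k\ne i}\,A((s,k),(t,i))$. In this section $Y$ is defined with $A^\circ$ in place of $A$. Nothing is assumed about the size of the diagonal part of $A$.

**Proposition 8.** *Let $\lambda$ be of renewal type, and let $A^\circ$ be $(\alpha,b,\kappa)$-bounded with $\kappa\le\delta/4$. Put $K=e^{b/(2\delta)}$ and $\theta=21\rho^{7/2}(K\alpha+4\rho\sqrt{K^2-1})$. If $\theta<1$, then*
$$\|G\|_\kappa\le\frac{21\rho^{7/2}K}{1-\theta}\,\|DF\|_\kappa.$$

*Proof.* Fix $u=(t,i)$. Let $t^*$ be the first time after $t$ at which $\Pi^i$ has a point of height at most $\delta$. Then $t^*-t$ is exponential with parameter $\delta$. For a field $X$, define

$$\mathcal TX(u,\omega)=\Lambda\int_t^Te^{-\delta(s-t)/2}\Big(E_{t,\omega_{t-}}X((s,i),Z)^2\Big)^{1/2}ds.$$

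The inequalities of Minkowski and Young give

$$\|\mathcal TX\|_\kappa\le\frac\Lambda{\delta/2-\kappa}\|X\|_\kappa\le4\rho\|X\|_\kappa.\tag{5}$$

**Step 1: a process with two clocks.** For $p,q\in[0,t]$, define a process $P_{t,\omega}^{p,q}$ started from $\omega$ at time $t$. The neurons $k\ne i$ follow the usual rule. At a point $(s,z)\in\Pi^i$, neuron $i$ acts as follows.

- If $z\le\lambda_i^q(s)$, it spikes and *exits*: from then on it follows the usual rule.
- If $\lambda_i^q(s)<z\le\lambda_i^p(s)$, it spikes, and the clock $p$ is replaced by $s$.
- Otherwise it does nothing.

Let $\zeta$ be the exit time, with $\zeta=\infty$ if there is no exit by time $T$. Then $\zeta\wedge T\le t^*$. Before $\zeta$, neuron $i$ has intensity $\mu=\max(\lambda_i^p,\lambda_i^q)$. Put $\Phi^{p,q}(t,\omega)=E_{t,\omega}^{p,q}F$.

We claim that if the last spike time of $i$ in $\omega$ is $p$ or $q$, then the laws of $Z$ satisfy

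$$P_{t,\omega}^{p,q}\le3\rho^3\,P_{t,\omega}.\tag{6}$$

Until the exit, the last spike time of $i$ remains one of the two clocks, so $\mu\ge\lambda_i$. The exponential factor in the likelihood ratio is therefore at most one.

Now split the likelihood according to the rank $n$ of the exit among the spikes of $i$ after $t$. The first spike and the exit spike each contribute a factor at most $\rho$. At a spike strictly between them we have $\lambda_i^p=\lambda_i$, so its factor is $(\lambda_i-\lambda_i^q)_+/\lambda_i\le1-1/\rho$. Later spikes and the other neurons contribute a factor one. The cases $n=1$ and "no exit" contribute at most $\rho$ each. The density is thus at most
$$2\rho+\rho^2\sum_{n\ge2}(1-1/\rho)^{n-2}\le3\rho^3,$$
which proves (6).

**Step 2: adding a spike without moving the clocks.** Let $\omega$ be a history before $t$ whose last spike time for $i$ is $p$ or $q$. We claim that

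$$|\Phi^{p,q}(t,\omega+u)-\Phi^{p,q}(t,\omega)|\le B(u,\omega),\tag{7}$$

where

$$B(u,\omega)=\sqrt{3\rho^3}\,\Big[K\big(E_{t,\omega}(D_uF+Y(u))^2\big)^{1/2}+\sqrt{K^2-1}\ \mathcal TG(u,\omega)\Big].$$

As with $G$, we extend $B$ to all configurations by $B(u,\omega)=B(u,\omega_{t-})$, and likewise for the fields introduced below.

Given $\Pi^i$, the future spikes of $i$ are a non-anticipating function of the spikes of the other neurons. This function is the same for $\omega$ and for $\omega+u$. Let $L$ be the density that changes $\lambda_k(s,Z)$ into $\lambda_k(s,Z+u)$ for all $k\ne i$. Applying the likelihood formula conditionally on $\Pi^i$, we find that $Z+u$ has law $P^{p,q}_{t,\omega+u}$ under $L\cdot P^{p,q}_{t,\omega}$. By (1),

$$E^{p,q}_{t,\omega}[L\mid\Pi^i]=1,\qquad E^{p,q}_{t,\omega}[L^2\mid\Pi^i]\le K^2.\tag{8}$$

Put $\Xi=\int_t^{\zeta\wedge T}(\mu(s)-\lambda_i(s,Z))\,G((s,i),Z)\,ds$. Applying (3) to both measures gives

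$$\Phi^{p,q}(t,\omega)=V(t,\omega)+E^{p,q}_{t,\omega}\Xi,$$

$$\Phi^{p,q}(t,\omega+u)=V(t,\omega)+E^{p,q}_{t,\omega}\big[L\,(D_uF+Y(u)+\Xi)\big].$$

Their difference is
$$E^{p,q}_{t,\omega}\big[L\,(D_uF+Y(u))\big]+E^{p,q}_{t,\omega}\big[(L-1)\,\Xi\big].$$

Cauchy–Schwarz, (8) and (6) bound the first term by the first part of $B$. For the second term, we have $|\Xi|\le\Lambda\int_t^T1_{s\le t^*}|G((s,i),Z)|\,ds$. Since $t^*$ is a function of $\Pi^i$, (8) gives
$$E^{p,q}_{t,\omega}\big[(L-1)^21_{s\le t^*}\big]\le(K^2-1)e^{-\delta(s-t)}.$$
Cauchy–Schwarz and (6) now prove (7). By (5),

$$\|B\|_\kappa\le\sqrt{3\rho^3}\,\Big[K\|DF\|_\kappa+\big(K\alpha+4\rho\sqrt{K^2-1}\big)\|G\|_\kappa\Big].\tag{9}$$

**Step 3: when $q$ is the true clock.** Let $\eta$ be a history up to time $t$ whose last spike time for $i$ is $q$. We claim that, for every $p$,

$$|\Phi^{p,q}(t,\eta)-V(t,\eta)|\le\Lambda\,E_{t,\eta}\int_t^T1_{\{Z^i((t,s))=0\}}\,B((s,i),Z)\,ds.\tag{10}$$

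Run the two-clock process and the ordinary process $Z$ with the same Poisson points. They agree until the first spike of $i$ in the two-clock process, at a time $s_1$. If this spike is an exit, then $Z$ also spikes, and the two processes agree forever. Otherwise $Z$ does not spike, and the conditional expectations of $F$ differ by

$$\Big[\Phi^{s_1,q}\big(s_1,Z_{s_1-}+(s_1,i)\big)-\Phi^{s_1,q}(s_1,Z_{s_1-})\Big]+\Big[\Phi^{s_1,q}(s_1,Z_{s_1-})-V(s_1,Z_{s_1-})\Big].$$

The last spike time of $i$ in $Z_{s_1-}$ is still $q$. By (7), the first bracket is at most $B((s_1,i),Z)$ in absolute value. The second bracket has the form we started with, so we can iterate along $Z$.

The iteration produces distinct times $s_1<s_2<\cdots$ of points of $\Pi^i$, all before the first spike of $Z^i$ after $t$. The remainder tends to zero, because $F$ is bounded and $\Pi^i$ has finitely many points before $T$. Bound the sum over the $s_n$ by the sum over all $(s,z)\in\Pi^i$ with $t<s\le T$ and $Z^i((t,s))=0$. The compensation formula then gives (10).

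**Step 4: when $p$ is the true clock.** Let $\omega$ be a history before $t$, and let $p$ be its last spike time for $i$. Define

$$R(u,\omega)=V(t,\omega+u)-\Phi^{p,t}(t,\omega).$$

Run $P_{t,\omega}^{p,t}$ and the ordinary process $Z$ with the same Poisson points. They agree before $\zeta$. At $\zeta$ the two-clock process spikes, and afterwards both follow the usual rule. Hence

$$G(u,\omega)=R(u,\omega)+E_{t,\omega}\big[G((\zeta,i),Z);\ \zeta\le T,\ (\zeta,i)\notin Z\big].$$

On the event in this expectation we have $\zeta<t^*$. Iterating along $Z$, as in Step 3, produces distinct points of $\Pi^i$ before $t^*$. Therefore

$$|G(u,\omega)|\le|R(u,\omega)|+\Lambda\,E_{t,\omega}\int_t^T1_{s\le t^*}|R((s,i),Z)|\,ds\le|R(u,\omega)|+\mathcal TR(u,\omega).$$

By (5),

$$\|G\|_\kappa\le(1+4\rho)\|R\|_\kappa.\tag{11}$$

**Step 5: closing the estimate.** Insert $\Phi^{p,t}(t,\omega+u)$ in the definition of $R$. Use (7), and use (10) with $\eta=\omega+u$ and $q=t$. This gives $|R|\le B+B'$, where

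$$B'(u,\omega)=\Lambda\,E_{t,\omega+u}\int_t^T1_{\{Z^i((t,s))=0\}}\,B((s,i),Z)\,ds.$$

The indicator has expectation at most $e^{-\delta(s-t)}$, and $\delta-2\kappa\ge\delta/2$. By Cauchy–Schwarz,

$$e^{-2\kappa t}B'(u,\omega)^2\le\frac{2\Lambda^2}\delta\,E_{t,\omega+u}\int_t^T1_{\{Z^i((t,s))=0\}}\,e^{-2\kappa s}B((s,i),Z)^2\,ds.$$

Multiply the right side by $\lambda(u,\omega)/\delta\ge1$, set $\omega=Z_{t-}$, and integrate. The compensation formula gives

$$\|B'\|_\kappa^2\le2\rho^2\,E\sum_{(t,i)\in Z}\int_t^T1_{\{Z^i((t,s))=0\}}\,e^{-2\kappa s}B((s,i),Z)^2\,ds\le2\rho^2\|B\|_\kappa^2.$$

The last inequality holds because the interspike intervals of a neuron are disjoint.

Combine this with (9) and (11). Since $(1+4\rho)(1+\sqrt2\rho)\sqrt{3\rho^3}\le21\rho^{7/2}$, we obtain
$$\|G\|_\kappa\le21\rho^{7/2}K\|DF\|_\kappa+\theta\|G\|_\kappa.$$
The norm of $G$ is finite, so the proposition follows. ∎

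## 4. Proof of Theorem 1

### 4.1 The influence kernel of a network

Fix a past on $(-\infty,0]$ for which the potentials are defined at almost every positive time. Each model then gives an intensity function on $(0,T]$. In (M2) and (M3) it is of renewal type.

Let $U_k(s)$ be the potential of neuron $k$ in the configuration $\omega$. Take $k\ne i$ in (M2) and (M3), and any $k,i$ in (M1). With the age variable suppressed, Taylor's formula gives

$$A_\omega((s,k),(t,i))=\chi\,\psi_k'(U_k(s))\,h_{ki}(s-t)+r_{ki}(s,t),\qquad|r_{ki}(s,t)|\le\tfrac12\gamma_2h_{ki}(s-t)^2.\tag{12}$$

Here $\chi=1$ in (M1) and (M2), and $\chi=1_{\ell_k(s)<t}$ in (M3).

The factor $\chi\psi_k'(U_k(s))$ does not depend on $i$. For fixed $s,t$, the first term of (12) is therefore a diagonal matrix of norm at most $\gamma$, multiplied by $H(s-t)$. By Young's inequality, the corresponding operator on $L^2(du)$ has norm at most $\gamma\int\|H\|$. In (M1) the factor does not depend on $t$ either, and Plancherel's theorem improves the bound to $\gamma\sup_\xi\|\widehat H(\xi)\|$.

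By the Schur test, the remainder in (12) defines an operator of norm at most $\gamma_2\sigma^2/2$. Also, the entries (12) are bounded by $\gamma|h_{ki}(s-t)|$. Thus $A$ in (M1), and $A^\circ$ in (M2) and (M3), is $(\alpha,\gamma^2\sigma^2,0)$-bounded.

For fixed $s,t$, the same argument bounds the norm of the matrix (12) by $a(s-t)$, where $a=\gamma\bar h+\gamma_2\bar h^2/2$. For $\kappa>0$ it therefore suffices to replace $\alpha$ by
$$\alpha+\int(e^{\kappa\tau}-1)\,a(\tau)\,d\tau.$$
Propositions 6 and 8 now give

$$\|G\|_\kappa\le C\|DF\|_\kappa,\tag{13}$$

where $C$ is dimension-free and independent of $T$ and of the past. This holds for $\kappa=0$. If $\bar h$ decays exponentially, it also holds for all $\kappa$ below a positive dimension-free constant.

### 4.2 Comparing two pasts

In (M1) and (M2), let
$$x(t)=\int_{(-\infty,0]}H(t-s)\,Z(ds)\in\mathbb R^I$$
be the input coming from the past. In (M3), put $x=0$. The intensity functions $\lambda,\lambda'$ associated with two pasts satisfy

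$$|\lambda_i(t,\omega)-\lambda_i'(t,\omega)|\le\Lambda\,1_{\{\omega^i((0,t))=0\}}+\gamma|x_i(t)-x_i'(t)|.$$

For $r\in[0,1]$, let $\lambda^{(r)}=(1-r)\lambda+r\lambda'$, with expectation $E^{(r)}$ and response $G^{(r)}$. Convex combinations preserve the kernel bounds and the renewal type, so (13) holds for $\lambda^{(r)}$.

By the thinning construction, the law is continuous in $r$ in total variation. Formula (3) then gives

$$\frac d{dr}E^{(r)}F=E^{(r)}\int(\lambda'-\lambda)\,G^{(r)}\,du.$$

Suppose that $|DF(t,\omega)|\le f(t)$ for all $\omega$. By Cauchy–Schwarz and (13),

$$|E^{(1)}F-E^{(0)}F|^2\le C\int_0^Te^{-2\kappa t}f(t)^2\,dt\ \int_0^Te^{2\kappa t}\big(Ne^{-\delta t}+|x(t)|^2+|x'(t)|^2\big)\,dt.\tag{14}$$

For an admissible past, split $Z$ into its compensator and its martingale part. The intensity vector has norm at most $\Lambda\sqrt N$, and $\sum_{i,j}h_{ij}^2\le N\bar h^2$. Hence

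$$E|x(t)|^2\le N\epsilon(t),\qquad\epsilon(t)=2\Lambda^2\Big(\int_t^\infty\bar h\Big)^2+2\Lambda\int_t^\infty\bar h^2.\tag{15}$$

Note that $\epsilon(t)\to0$.

**Proof of (c).** Choose $\kappa>0$ small enough that (13) holds and $\int_0^\infty e^{2\kappa s}(e^{-\delta s}+\epsilon(s))\,ds<\infty$. Apply (14) with $f(s)=f1_{s>t}$, and average over the pasts using (15). This proves the first claim.

Indicator functions satisfy the hypothesis with $f=\sqrt N$. The resulting bound does not depend on $T$, which gives the total variation claim. ∎

### 4.3 Existence

Consider any process with intensities at most $\Lambda$. On a bounded window of measure $m$, its law has density at most $e^{\Lambda m}$ with respect to the Poisson process of rate $\Lambda$. By weak-$*$ compactness and a diagonal argument, any sequence of such laws has a subsequence that converges on all Poisson-integrable local functions.

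Start the dynamics from the empty past at a time uniform on $[-2n,-n]$, and take such a limit as $n\to\infty$. The limit is stationary. It has intensities in $[\delta,\Lambda]$, because the inequalities
$$\delta(t-s)\,E\varphi\le E\big[\varphi\,Z^i((s,t])\big]\le\Lambda(t-s)\,E\varphi$$
pass to the limit for bounded local $\varphi\ge0$ depending on the spikes up to time $s$.

Let $\lambda_i^{[M]}(t)$ be the intensity computed from the spikes in $(t-M,t)$ only. It is a bounded local function. For all large $n$, and for the limit,

$$E\big|\lambda_i(t)-\lambda_i^{[M]}(t)\big|\le\Lambda e^{-\delta M}+\gamma\Lambda\sum_j\int_M^\infty|h_{ij}|.\tag{16}$$

Letting $n\to\infty$ and then $M\to\infty$, we see that the identities

$$E\Big[\varphi\cdot\Big(Z^i((s,t])-\int_s^t\lambda_i(r)\,dr\Big)\Big]=0\tag{17}$$

pass to the limit. So the limit is a stationary solution.

### 4.4 Uniqueness and the Poincaré inequality

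Let $\varphi$ be a bounded function of the spikes in $(0,c]$, and let $\varphi_s$ be its shift to $(s,s+c]$. Given two pasts, take

$$F=\frac1T\int_0^{T-c}\operatorname{sgn}\big(E^{(1)}\varphi_s-E^{(0)}\varphi_s\big)\,\varphi_s\,ds.$$

Then $|DF(t)|=O(1/T)$, with $N$ fixed. For independent admissible pasts, (14) with $\kappa=0$ and (15) give

$$\frac1T\int_0^{T-c}E\big|E^{(1)}\varphi_s-E^{(0)}\varphi_s\big|\,ds\le C_{\varphi,N}\Big(\frac1T\int_0^T(e^{-\delta t}+\epsilon(t))\,dt\Big)^{1/2}\longrightarrow0.$$

Taking the pasts from two stationary solutions proves uniqueness.

Now take two independent pasts of the stationary solution, whose natural filtration we call $(\mathcal F_t)$. The same limit shows that $E\big|E[\varphi\mid\mathcal F_{-s}]-E\varphi\big|$ tends to zero in Cesàro mean. This quantity is nonincreasing in $s$, so it tends to zero. Hence, for bounded local $F$,
$$\operatorname{Var}F=\lim_{s\to\infty}E\operatorname{Var}(F\mid\mathcal F_{-s}).$$
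Applying (2) and (13) conditionally on $\mathcal F_{-s}$ proves (a).

For (b), apply (a) to truncations of $\sum_ic_iZ^i((0,t])$. Its variance is at most $Ct\sum_ic_i^2$. In particular, each row of the covariance matrix has Euclidean norm at most $Ct$. ∎

## 5. Proof of Theorem 3

### 5.1 Definition of the intensities

Let $W_m(x)=W(x)\prod_{k=1}^d(1-|x_k|/m)_+$. By Fejér's theorem,
$$\|W_m-W\|\to0,\qquad\|W_m\|\le\|W\|,\qquad|W_m|\le|W|.$$

Let $Z$ be a $\mathbb Z^d$-invariant process with intensities $\mu_j\le\Lambda$. For every finitely supported $w$ we claim that

$$\Big\|\sup_{r<t}\Big|\sum_jw(i-j)\int_{(r,t)}g(t-s)\,Z^j(ds)\Big|\ \Big\|_{L^2}\le\|w\|\big(\Lambda\|g\|_1+4\sqrt\Lambda\,\|g\|_2\big).\tag{18}$$

For almost every $s$, the field $(\mu_j(s))_j$ is stationary, and its spectral measure has mass at most $\Lambda^2$. So $\sum_jw(i-j)\mu_j(s)$ has $L^2$ norm at most $\Lambda\|w\|$. This bounds the compensator part by $\Lambda\|w\|\|g\|_1$. The martingale part has total variance at most $\Lambda\|g\|_2^2\sum_xw(x)^2\le\Lambda\|g\|_2^2\|w\|^2$, and Doob's inequality completes the proof of (18). The same proof works on a discrete torus.

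By (18), the potentials computed with $W_m$ converge in $L^2$, uniformly in $t$, in all three models. The supremum over $r$ takes care of the random lower limit in (M3). The limit defines $\lambda_i(t)$. If $\lambda_{i,m}(t)$ denotes the intensity computed with $W_m$, then

$$\|\lambda_i(t)-\lambda_{i,m}(t)\|_{L^2}\le C\|W-W_m\|.\tag{19}$$

### 5.2 Existence

Consider the network on $(\mathbb Z/n\mathbb Z)^d$ with weights $W_{\lfloor\sqrt n\rfloor}$. Its value of $\theta$ is at most that of the infinite network. By Theorem 1 it has a unique stationary solution, which is therefore translation invariant.

Take a subsequential local limit as in Section 4.3. The limit is invariant under $\mathbb R\times\mathbb Z^d$ and has intensities in $[\delta,\Lambda]$.

In (17), replace the intensity by the bounded local function $\lambda_{i,m}^{[M]}$. On the tori and in the limit, the error is controlled by (18), (19) and (16). Letting $n\to\infty$, then $M\to\infty$, then $m\to\infty$ shows that the limit is a solution. The Poincaré inequality passes to the limit because its constant is dimension-free.

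### 5.3 Uniqueness

Let $Z,Z'$ be two invariant solutions. Let $\varphi$ be a bounded function of the spikes in $(0,c]\times S$, with $S$ finite, and write $\varphi_{s,x}$ for its shifts. For the box $Q=\{1,\dots,n\}^d$ and $T>c$, set

$$F=\frac1{T|Q|}\sum_{x:\,x+S\subset Q}\ \int_0^{T-c}\varphi_{s,x}\,ds.$$

Then $|DF(t)|\le C_\varphi/(T\sqrt{|Q|})$.

Let $Z_Q$ have the same past as $Z$ in $Q$. After time $0$, let it follow the finite network on $Q$ with weights $W_m$, where $m=\lfloor\sqrt n\rfloor$. Call its intensity function $\lambda^Q$. Define $Z'_Q$ in the same way from $Z'$. This finite network again has a value of $\theta$ at most that of the infinite one.

We first compare $Z$ with $Z_Q$. If $i$ is at distance more than $m$ from the complement of $Q$, then $\lambda_i^Q(t,Z)=\lambda_{i,m}(t)$. So (19) gives

$$\frac1{|Q|}\,E\sum_{i\in Q}\big(\lambda_i(t)-\lambda_i^Q(t,Z)\big)^2\le C\big(\|W-W_m\|^2+m/n\big).$$

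Lemma 7 applies to the finite network with $a_0=\Lambda+\sup a$, where the term $\Lambda$ accounts for the diagonal of $A$. Apply (3) to the restriction of $Z$ to $Q$, conditionally on the whole past of $Z$. This yields

$$|EF(Z)-EF(Z_Q)|\le C_{\varphi,T}\big(\|W-W_m\|^2+m/n\big)^{1/2}.$$

The right side tends to zero as $n\to\infty$. The same bound holds for $Z'$.

Next we compare $Z_Q$ with $Z'_Q$, using (14) with $\kappa=0$ and (15). The factors $|Q|$ cancel, and we get

$$|EF(Z_Q)-EF(Z_Q')|\le C_\varphi\Big(\frac1T\int_0^T(e^{-\delta t}+\epsilon(t))\,dt\Big)^{1/2},$$

with $C_\varphi$ independent of $n$ and $T$.

By invariance, $EF(Z)\to(1-c/T)\,E\varphi(Z)$ as $n\to\infty$, and similarly for $Z'$. Letting $n\to\infty$ and then $T\to\infty$ gives $E\varphi(Z)=E\varphi(Z')$. ∎

## 6. Proof of Proposition 4

Take $h_{ij}(\tau)=e^{-\tau}/N$ for all $i,j$. Take a smooth $\psi:\mathbb R\to[1,4]$ with $|\psi'|\le1$, with $\psi''$ bounded, and with $\psi(x)=x$ on $[2,3]$. Then $\gamma\sup_\xi\|\widehat H(\xi)\|=1$ and $\sigma^2=1/(2N)$, so $\theta\to1$.

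Start from independent Poisson pasts of rate $m\in\{2,3\}$. All neurons have the same potential $U$, and

$$U(t)-m=\int_0^te^{-(t-s)}\big(\psi(U(s))-\psi(m)\big)\,ds+M_t,$$

where $M_t$ is a compensated stochastic integral with $EM_t^2\le2/N$. By Gronwall's lemma, $E|U(t)-m|\le e^t\sqrt{2/N}$. So, for each fixed $t$, the expectation of $N^{-1}\sum_iZ^i((t,t+1])$ tends to $m$ as $N\to\infty$.

Truncations of this function have $f=N^{-1/2}$. If Theorem 1(c) held with constants independent of $N$, comparing $m=2$ with $m=3$ would give $1\le Ce^{-\kappa t}$ for all $t$. This is impossible. ∎
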